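\documentclass[aps,prd,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Ladder-summed spectral function of a composite field\\
       in hot scalar field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sum the ladder diagrams for the spectral density $\rho(\omega)$ of the
composite field $\phi^2$ in hot $\lambda\phi^4$ theory, at frequencies below
the plasmon mass $m$. For soft plasmons the rungs generate a random walk in
the logarithm of the energy, which we solve exactly. For
$\lambda^2T\ll\omega\ll\lambda^2T^2/m$ the weak coupling result is
$\rho/\omega=(960/\pi^4\lambda^2T)(\ell^3+\pi^2\ell/4+{\rm const})$, where
$\ell=\ln(\omega_*/\omega)$ with an explicit scale $\omega_*$. The
autocorrelation function falls like $\ln^2t/t$, with all constants determined.
At lower frequencies the ladders turn the one-loop factor $\ln(T/m)$ into
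$(10/\pi^2)\ln^3(T/m)$. The $1/\omega^2$ tail is also found in closed form.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

A hot plasma responds to a slow perturbation through the transport peak of a
composite field spectral function. The height of this peak is a transport
coefficient, and its shape gives the dissipation at finite frequency. Even at
weak coupling the peak requires the summation of infinitely many ladder
diagrams. For bosons this has mostly been done numerically, and the role of
the highly occupied soft modes is then hard to isolate.

The simplest example is the spectral density
$\rho(\omega)\equiv\rho_{\phi^2\phi^2}(\omega,{\bf 0})$ in massless
$\lambda\phi^4$ theory. It governs both the bulk viscosity and the damping of
a scalar field coupled to the plasma \cite{JY,BN}. Following
Refs.~\cite{Hosoya,Jeon1}, Wang, Heinz and Zhang \cite{WHZ} evaluated its
one-loop skeleton diagram with the full momentum dependent plasmon width. A
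fit to their numerical results gave
\begin{equation}\label{oneloop}
 \eta^{\rm 1-loop}_{\phi^2\phi^2}=\lim_{\omega\to0}
 \frac{\rho^{\rm 1-loop}(\omega)}{\omega}
 =\frac{96}{\pi^2\lambda^2T}\,\bigl[L+{\cal O}(1)\bigr],
 \qquad L=\ln\frac Tm ,
\end{equation}
where $m\approx T\sqrt{\lambda/24}$ is the plasmon mass. They noted that the
ladders contribute at the same order in $\lambda$, but did not sum them.

The ladder sum is equivalent to a linearized Boltzmann equation
\cite{Jeon2,JY,WH}. At $\omega=0$ the $\phi^2$ channel is dominated by the
slow relaxation of particle number \cite{JY,BN}. This describes a narrow
spike of width $\sim\lambda^3T$. For the much broader structure around it we
know only of skeleton expansions without the ladders, such as
Refs.~\cite{MN,CDKK}. The frequency dependence of the ladder sum has been
studied numerically for the stress tensor of the scalar theory
\cite{CJ,Moore,OS}, and for the bulk channel of QCD \cite{MS}. Exact results
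exist for Boltzmann statistics \cite{DN,Rocha}, but there the soft
enhancement which causes the logarithm in Eq.~(\ref{oneloop}) is absent.

Here we obtain the ladder sum analytically for Bose statistics. Our main
result is the line shape (\ref{shape}) and its counterpart in time,
Eq.~(\ref{time}). We also determine the plateau and the tail on either side.
The use of Mellin transforms and difference equations for linearized kinetic
equations comes from wave turbulence theory \cite{ZLF}. It was applied to
nonrelativistic Bose gases in Refs.~\cite{EV,EPV}, and similar equations occur
for exponential functionals of L\'evy processes \cite{PS}. We solve the
relativistic problem with this method and match the solution to the full
collision operator with controlled errors.

\section{Ladder sum for the composite field propagator}\label{sec2}

We take the interaction $\lambda\phi^4/4!$ and normalize $\rho$ as in
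Ref.~\cite{WHZ}. Let $\omega_k=\sqrt{k^2+m^2}$, and let $f$ be the Bose
distribution. For $\omega\ll m$ each pair of side rails in a ladder is
dominated by pinching poles and yields a factor $1/(2\gamma(k)-i\omega)$,
where $\gamma(k)$ is the plasmon damping rate. The rungs replace $2\gamma$ by
the linearized elastic collision operator ${\cal C}$
\cite{Jeon2,JY,CJ,Moore}:
\begin{equation}\label{kin}
 \frac{\rho(\omega)}{\omega}=\frac1{\pi T}\,{\rm Re}
 \Bigl(\frac1{\omega_k},\frac1{{\cal C}-i\omega}\frac1{\omega_k}\Bigr),
 \qquad
 (\chi,\psi)=\int\!\frac{d^3k}{(2\pi)^3}\,f(1+f)\,\chi\psi ,
\end{equation}
\begin{equation}\label{coll}
 (\chi,{\cal C}\psi)=\frac{\lambda^2}8\int\prod_{i=1}^4
 \frac{d^3k_i}{(2\pi)^32\omega_i}\,(2\pi)^4\delta^{(4)}(k_1+k_2-k_3-k_4)\,
 f_1f_2(1+f_3)(1+f_4)\,\Delta\chi\,\Delta\psi .
\end{equation}
Here $\Delta\chi=\chi_1+\chi_2-\chi_3-\chi_4$. This standard leading order
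result is our field theoretical input. By the usual power counting its
corrections are of relative order $\lambda T/m\sim\sqrt\lambda$, up to
logarithms. The exception is the narrow spike, to which we return in
Sec.~\ref{sec4}.

Only isotropic functions are needed. Writing the momentum $\delta$-function
as a Fourier integral, we can do all angular integrations with
\begin{equation}
 \int_0^\infty\frac{dr}{r^2}\prod_{i=1}^4\sin k_ir=\frac\pi4\,k_{\min}.
\end{equation}
This holds if $k_{\min}+k_{\max}$ does not exceed the sum of the other two
momenta, which follows from energy conservation because $k$ is a concave
function of $\omega_k$. Thus $\prod_i(d^3k_i/2\omega_i)\,\delta^{(3)}$ becomes
$2\pi^3k_{\min}\prod_id\omega_i$, as in Ref.~\cite{ST}.

We introduce the variables
\begin{equation}
 a=\frac mT,\qquad \varepsilon=\frac{\omega_k}T=\varepsilon_0e^u,\qquad
 \varepsilon_0=\frac{ea}2,
\end{equation}
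and the functions
\begin{equation}
 v=\theta(\varepsilon-a)\sqrt{1-\frac{a^2}{\varepsilon^2}},\qquad
 h=\frac{\varepsilon}{2\sinh(\varepsilon/2)} .
\end{equation}
The statistical factor in Eq.~(\ref{coll}) is $\prod_ih_i/\varepsilon_i$. The
velocity $v$ depends only on $u$. Its integral from threshold is
${\rm arcosh}(\varepsilon/a)-v$, so our choice of $\varepsilon_0$ gives
\begin{equation}\label{origin}
 \int_{-\infty}^\infty du\,[v-\theta(u)]=0 .
\end{equation}

At the cost of a factor 4 we let particle 1 be the softest of the four, and
write
$(\varepsilon_1,\varepsilon_2,\varepsilon_3,\varepsilon_4)
=\varepsilon\,(1,w,x,y)$ with $x,y>1$ and $w=x+y-1$. The energy ratios are
then integrated with the normalized measure
\begin{equation}\label{avg}
 \langle\,\cdots\rangle=\frac6{\pi^2}\int_1^\infty\!\!\int_1^\infty
 \frac{dx\,dy}{xyw}\,\cdots .
\end{equation}
With $H=h_1h_2h_3h_4$ we define
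\begin{equation}\label{forms}
 E[\chi,\psi]=\frac14\int du\,v\,\langle H\,\Delta\chi\,\Delta\psi\rangle,
 \quad
 N[\chi,\psi]=\int du\,vh^2\varepsilon\,\chi\psi,\quad
 J[\psi]=\int du\,vh^2\psi .
\end{equation}
Collecting all factors, we find $(\chi,\psi)=(T^3/2\pi^2)N[\chi,\psi]$ and
$(\chi,{\cal C}\psi)=(T^3/2\pi^2)\Gamma_0E[\chi,\psi]$, where
\begin{equation}
 \Gamma_0=\frac{\lambda^2T}{192\pi} .
\end{equation}
Equation (\ref{kin}) now reads
\begin{equation}\label{rhoF}
 \frac{\rho(\omega)}\omega=\frac{96}{\pi^2\lambda^2T}\,
 {\rm Re}\,F(-i\omega/\Gamma_0),\qquad F(z)=J[\chi_z],
\end{equation}
where $\chi_z$ solves $E[\chi_z,\psi]+zN[\chi_z,\psi]=J[\psi]$ for all $\psi$.

Elastic collisions conserve number and energy. If $P$ is the $N$-orthogonal
projector on the functions $1$ and $\varepsilon$, then
\begin{equation}\label{pole}
 F(z)=\frac1z\,N[P\varepsilon^{-1},P\varepsilon^{-1}]+F_\perp(z).
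\end{equation}
The residue is ${\cal O}(L^2)$. The pole does not contribute to
Eq.~(\ref{rhoF}) for $\omega\ne0$.

For $a\ll\varepsilon\ll1$ we may set $v=H=1$. We call the resulting form
$E_0$; it is invariant under translations of $u$. To evaluate it we write,
with $\chi_{ij}=\chi_i-\chi_j$,
\begin{equation}\label{pairs}
 (\Delta\chi)^2=\chi_{13}^2+\chi_{14}^2+\chi_{23}^2+\chi_{24}^2
 -\chi_{12}^2-\chi_{34}^2 .
\end{equation}
The distribution of $\tau=|\ln(\varepsilon_i/\varepsilon_j)|$ follows from
Eq.~(\ref{avg}) by one elementary integration. In units of $6/\pi^2$ it is
\begin{equation}\label{marg}
\begin{aligned}
 (13),(14)&:\ \frac\tau{e^\tau-1}, &\qquad
 (23),(24)&:\ -\ln(1-e^{-\tau}),\\
 (12)&:\ \frac{2\tau}{e^\tau+1}, &
 (34)&:\ 2\ln(1+e^{-\tau}).
\end{aligned}
\end{equation}
Adding these with the signs of Eq.~(\ref{pairs}) gives
\begin{align}
 E_0[\chi,\chi]&=\frac12\int du\,d\tau\,K(\tau)\,
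   [\chi(u+\tau)-\chi(u)]^2,\label{E0}\\
 K(\tau)&=\frac3{\pi^2}\left[\frac{2|\tau|}{e^{2|\tau|}-1}
   -\ln\bigl(1-e^{-2|\tau|}\bigr)\right]
 =\frac6{\pi^2}\sum_{n\ge1}\Bigl(|\tau|+\frac1{2n}\Bigr)e^{-2n|\tau|}.
\end{align}
The kernel is positive and has unit integral. The operator associated with
$E_0$ is therefore $W\chi=\chi-K*\chi$, which describes a random walk in $u$.
It multiplies the power $\varepsilon^{-s}$, $|{\rm Re}\,s|<2$, by
\begin{equation}\label{symbol}
 W(s)=1-\frac3{2\sin^2(\pi s/2)}+\frac{3\cot(\pi s/2)}{\pi s}
 =-Ds^2+{\cal O}(s^4),\qquad D=\frac{\pi^2}{30},
\end{equation}
as one sees by integrating the series for $K$ term by term.

The unit term in $W$ is the width, $2\gamma=\Gamma_0/\varepsilon$. Keeping
only this term gives $F(0)\approx\int du\approx L$, which explains the fitted
coefficient in Eq.~(\ref{oneloop}). The other terms are the rungs. They cancel
the width completely at $s=0$, which is just where the source $\phi^2$ acts.

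\section{Transport peak in hot $\phi^4$ theory}\label{sec3}

In the scaling region the equation for $\chi_z$ becomes
\begin{equation}\label{model}
 (W+z\varepsilon)X=1 .
\end{equation}
We solve it for $|\arg z|<\pi$ by a Mellin transform. Define
\begin{equation}
 V(s)=-\cot^2(\pi s/2)\,W(s),\qquad V(0)=\frac{4D}{\pi^2}=\frac2{15}.
\end{equation}
Since $K>0$, the function $V$ is positive on the imaginary axis. It also tends
to 1 for $|{\rm Im}\,s|\to\infty$. Hence $\ln V$ is analytic and bounded in a
strip $|{\rm Re}\,s|\le2\delta$, for some $0<\delta<1/4$. For
$0<{\rm Re}\,s<1$ we set
\begin{equation}\label{Phi}
 \frac{\Phi'(s)}{\Phi(s)}=\frac\pi{2i}\int_{-i\infty}^{i\infty}ds'\,
 \frac{\ln V(s')}{\sin^2\pi(s-s')} .
\end{equation}
Moving the contour continues this to $-2\delta<{\rm Re}\,s<1+2\delta$, and we
normalize $\Phi(0)=1$.

The contours for $s+1$ and $s$ pass on opposite sides of the double pole at
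$s'=s$. The two values of (\ref{Phi}) thus differ by $(\ln V)'(s)$, and
$\Phi(s+1)/[V(s)\Phi(s)]$ is constant. The constant is 1, because $\ln V$ and
$\Phi'/\Phi$ both vanish for $|{\rm Im}\,s|\to\infty$. It follows that
\begin{equation}\label{M0}
 M(s)=\frac{\pi^2\,\Phi(s)}{4\sin^2(\pi s/2)}
 =\frac1{s^2}\exp\bigl(\kappa s+c_2s^2+c_3s^3+\dots\bigr)
\end{equation}
satisfies
\begin{equation}\label{diff}
 M(s+1)=-W(s)M(s),\qquad M(1)=D,
\end{equation}
and falls like $\exp[-(\pi+o(1))|{\rm Im}\,s|]$.

We will need only $\kappa=\Phi'(0)$. Subtracting $\ln V(0)$ in
Eq.~(\ref{Phi}) and putting $s'=2ix/\pi$, we get
\begin{equation}\label{kappa}
 \kappa=\ln\frac2{15}-2\int_0^\infty\!\frac{dx}{\sinh^22x}\,
 \ln\left[\frac{15}2\coth^2x
 \left(1+\frac3{2\sinh^2x}-\frac{3\coth x}{2x}\right)\right].
\end{equation}
At $x=0,\frac12,1,\dots,3$ the integrand is 0.13095, 0.08863, 0.03117,
0.00725, 0.00134, 0.00022, 0.00003. The trapezoidal rule, applied by hand,
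gives $\kappa\approx-2.209$.

For any constant $\ell$, the function
\begin{equation}\label{X}
 X=\frac1D\int\frac{ds}{2\pi i}\,(z\varepsilon)^{-s}M(s)\,
 (\ell-\pi\cot\pi s),\qquad 0<{\rm Re}\,s<1,
\end{equation}
solves Eq.~(\ref{model}). To see this, take ${\rm Re}\,s<\delta$ and use
Eq.~(\ref{diff}). The terms $WX$ and $z\varepsilon X$ are then integrals of
the same function, with opposite signs, along two lines one unit apart. The
only pole between them is that of the cotangent at $s=0$, and it contributes
$M(1)/D=1$.

For small $|z\varepsilon|$ the triple pole in Eq.~(\ref{X}) makes $X$ a
quadratic polynomial in $u$. Since no particles can leave through the
threshold, we expect the diffusion current $-D\,dX/du$ to equal the
accumulated source $\int^uv\,du$. By Eq.~(\ref{origin}) this tends to $u$,
which selects
\begin{equation}\label{ell}
 \ell=\kappa-\ln(z\varepsilon_0).
\end{equation}
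With this choice, moving the contour to ${\rm Re}\,s=-\delta$ and to
${\rm Re}\,s=3/4$ gives, for all $\varepsilon$ and $|\ell|\ge1$,
\begin{equation}\label{Xb}
 X=X_*-\frac{u^2}{2D}+Y,\qquad
 Y={\cal O}\bigl(|\ell|\,|z\varepsilon|^\delta\bigr),\qquad
 X={\cal O}\bigl(|\ell|\,|z\varepsilon|^{-3/4}\bigr),
\end{equation}
where $DX_*=\ell^2/2+\pi^2/3-c_2$. The integral of $X$ is again a residue:
\begin{align}
 \int_0^\infty du\,X&=\frac1D\,\mathop{\rm Res}_{s=0}\,
 \frac{e^{\ell s+c_2s^2+c_3s^3}}{s^3}
 \Bigl(\ell-\frac1s+\frac{\pi^2s}3\Bigr)
 +{\cal O}\bigl(|\ell|\,|az|^\delta\bigr)\nonumber\\
 &=\frac{\ell^3+\pi^2\ell}{3D}-\frac{c_3}D
 +{\cal O}\bigl(|\ell|\,|az|^\delta\bigr).\label{intX}
\end{align}
The coefficient $c_2$ has cancelled.

It remains to restore the mass and the Bose factors. In the Appendix we use
$X$ as a trial function for the full problem (\ref{rhoF}) and bound the
remainder. This justifies the choice (\ref{ell}) and shows that the threshold
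region adds only a constant. For $|z|\ge1$ and $|\arg z|\le\theta_0<\pi$ we
find
\begin{equation}\label{main}
 F(z)=\frac{10}{\pi^2}\bigl(\ell^3+\pi^2\ell\bigr)+c_0
 +{\cal O}\bigl(|\ell|^2|z|^{-1/8}\bigr)+o(1).
\end{equation}
The last term vanishes uniformly as $a|z|\to0$, and $c_0$ is the real number
(\ref{c0}), independent of $a$ and $z$. The exponent $1/8$ is not optimized.
For $|z|\le1$ in the same sector, including the limit $z\to0$, we find
\begin{equation}\label{low}
 F_\perp(z)=\frac{10}{\pi^2}L^3+{\cal O}(L^2).
\end{equation}

\section{Results and discussion}\label{sec4}

For real frequencies $\ell=\ln(\omega_*/\omega)+i\pi/2$, with
\begin{equation}\label{wstar}
 \omega_*=\frac{e^{\kappa-1}}{96\pi}\,\frac{\lambda^2T^2}m
 \approx1.34\times10^{-4}\,\frac{\lambda^2T^2}m .
\end{equation}
Inserting Eq.~(\ref{main}) into Eq.~(\ref{rhoF}) gives the line shape
\begin{equation}\label{shape}
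 \frac{\rho(\omega)}\omega=\frac{960}{\pi^4\lambda^2T}
 \left[\ln^3\frac{\omega_*}\omega+\frac{\pi^2}4\ln\frac{\omega_*}\omega
 +\frac{\pi^2c_0}{10}+o(1)\right].
\end{equation}
It holds in the weak coupling limit for
$\Gamma_0a^{-\sigma}\le\omega\ll\Gamma_0/a$, with any fixed $0<\sigma<1$. This
is essentially the whole range between the damping rates of hard and of soft
plasmons.

The constant $c_0$ drops out of the time dependence. The slow part of the
symmetrized correlator of $\phi^2$, integrated over space, is
\begin{equation}
 G(t)=\bigl(\omega_k^{-1},e^{-{\cal C}t}\omega_k^{-1}\bigr)
 =\frac T{2\pi^2}\int\frac{dz}{2\pi i}\,e^{z\Gamma_0t}F(z).
\end{equation}
For $a\ll\Gamma_0t\le a^\sigma$ we integrate along the arc $|z|=1/\Gamma_0t$
and the rays $\arg z=\pm3\pi/4$. On this contour $|F(z)|$ is bounded by a
multiple of $F(1/\Gamma_0t)$, because ${\cal C}$ is non-negative. The part
where $a|z|$ is not small is therefore exponentially suppressed, and we may
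use Eq.~(\ref{main}) throughout.

At $z=-\Gamma/\Gamma_0+i0$ the polynomial in Eq.~(\ref{main}) has imaginary
part $-(30/\pi)\ln^2(\omega_*/\Gamma)$. The distribution of relaxation rates
$\Gamma$ is thus a perfect square, consistent with its positivity. Its Laplace
transform gives
\begin{equation}\label{time}
 G(t)=\frac{2880}{\pi^3\lambda^2\,t}
 \left[\ln^2\bigl(e^{\gamma_E}\omega_*t\bigr)+\frac{\pi^2}6+o(1)\right],
\end{equation}
where $\gamma_E$ is Euler's constant. Without the rungs one would get
$96/(\pi\lambda^2t)$.

For $0<\omega\le\Gamma_0$ Eq.~(\ref{low}) gives a plateau. In particular, the
sum of the elastic ladders which replaces Eq.~(\ref{oneloop}) is
\begin{equation}\label{plateau}
 \eta^{\rm ladder}_{\phi^2\phi^2}
 =\frac{960}{\pi^4\lambda^2T}\bigl[L^3+{\cal O}(L^2)\bigr]
 =\frac{120}{\pi^4\lambda^2T}
 \left[\ln^3\frac1\lambda+{\cal O}\Bigl(\ln^2\frac1\lambda\Bigr)\right].
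\end{equation}
The ladders are therefore parametrically larger than the one-loop term, by the
factor $10L^2/\pi^2$. The reason is that a single collision changes the energy
of a soft plasmon only by a factor of order one. An excess of soft plasmons
needs about $L^2$ collisions to diffuse to the hard scale.

At the opposite end, $(\Delta\chi)^2\le4\sum_i\chi_i^2$ bounds ${\cal C}$ by
four times the largest width, which is ${\cal O}(\Gamma_0/a)$ \cite{WHZ}. For
$\omega\gg\Gamma_0/a$ we can expand the resolvent and obtain
${\rm Re}\,F\approx(\Gamma_0/\omega)^2E[\varepsilon^{-1},\varepsilon^{-1}]$.
Here $H$ may be set to 1, with a relative error ${\cal O}(\sqrt a)$, and the
integral factorizes. One factor is $\int du\,v/\varepsilon^2=1/3a^2$. With
$\alpha=1-1/x$ and $\beta=1-1/y$ the other is
\begin{align}
 \frac{\pi^2}6\Bigl\langle\Bigl(1+\frac1w-\frac1x-\frac1y\Bigr)^2\Bigr\rangle
 &=\int_0^1\!\!\int_0^1d\alpha\,d\beta\,
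 \frac{\alpha^2\beta^2(2-\alpha-\beta)^2}{(1-\alpha\beta)^3}\nonumber\\
 &=\sum_{n\ge1}\frac{(n-1)(n-2)(3n+4)}{n^2(n+1)^2(n+2)}
 =\frac{5\pi^2}3-16 .
\end{align}
The tail of the peak is thus
\begin{equation}\label{tail}
 \frac{\rho(\omega)}\omega\approx\frac{5\pi^2-48}{2304\,\pi^6}\,
 \frac{\lambda^2T^3}{m^2\omega^2},\qquad
 \frac{\lambda^2T^2}m\ll\omega\ll m .
\end{equation}

In the full theory, $2\leftrightarrow4$ processes give the particle number
part of the pole in Eq.~(\ref{pole}) a width $\sim\lambda^3T$ \cite{JY}. This
is the known spike. It dominates the strict limit $\omega\to0$, so
Eq.~(\ref{plateau}) is the background under the spike and not the value at its
top. By power counting the spike adds ${\cal O}(\lambda L^2/|z|^2)$ to
${\rm Re}\,F$. It is negligible on the plateau for
$\omega\gg\lambda^{5/2}T$, and it does not affect Eqs.~(\ref{shape}),
(\ref{time}) and (\ref{tail}).

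These results carry over to two physical quantities. Up to a zero mode, the
source for the bulk viscosity is $-\tilde m^2/3\omega_k$, where
$\tilde m^2=m^2-T^2\partial m^2/\partial T^2$ \cite{JY,BN}. The frequency
dependent bulk viscosity is therefore
$\zeta(\omega)=\pi\tilde m^4\rho(\omega)/9\omega$. Similarly, a field
$\varphi$ of mass $\omega$ with the coupling $\mu\varphi\phi^2/2$ has the
friction coefficient $\pi\mu^2\rho(\omega)/4\omega$. This extends the result
of Ref.~\cite{BN} to oscillations faster than chemical equilibration.

We have not evaluated $c_0$, the ${\cal O}(L^2)$ term of the plateau, or the
crossovers between the three frequency ranges. These seem to require
numerical work. Our formulae are asymptotic, and the ranges are well separated
only at very weak coupling. For the physical shear viscosity the source
suppresses soft momenta, and no such logarithms arise at leading order.

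\appendix
\section{Error estimates}

We take $|z|\ge1$, $|\arg z|\le\theta_0$ and $a|z|$ small. The sign $\lesssim$
denotes an inequality up to a constant independent of $a$ and $z$. We write
$E[\psi]=E[\psi^*,\psi]$, and let $E_1$ be the form $E$ with $H=1$. Then
$E\le E_1\le E_0$. Since $v$ increases with energy, we also have
$E_1[\psi]\le4\int du\,v|\psi|^2$.

Put $B=E+zN$ and
\begin{equation}
 \|\psi\|^2=E[\psi]+|z|\int du\,vh^2\min(\varepsilon,1)\,|\psi|^2 ,
\end{equation}
so that $|B[\psi^*,\psi]|\ge\cos(\theta_0/2)\|\psi\|^2$. A trial function
$\chi$ has the residual $r[\psi]=J[\psi]-B[\chi,\psi]$, and
\begin{equation}\label{var}
 F=2J[\chi]-B[\chi,\chi]+r[\chi_z-\chi].
\end{equation}
If $|r[\psi]|\le b\|\psi\|$ for all $\psi$, then
$\|\chi_z-\chi\|\lesssim b$, and the last term is ${\cal O}(b^2)$.

\subsection{Lower bound for the collision term}

Consider first the form
$\int\prod_id\varepsilon_i\,
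\delta(\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4)
|\Delta\psi|^2$, with all energies in $[1,4]$. It is the sum of a
multiplication operator, bounded away from zero, and an integral operator with
continuous kernel. Its null vectors are the continuous solutions of
$\Delta\psi=0$, i.e.\ the linear functions. By the usual compactness argument
\cite{Grad} it bounds the squared $L^2$ distance of $\psi$ from these
functions.

We apply this to the intervals $I_j=[2^ja,2^{j+2}a]\subset[2a,2]$, $j\ge1$, on
which $vH$ is bounded below. Let $e_j^2$ be the contribution to $E[\psi]$ of
the collisions inside $I_j$, so that $\sum_je_j^2\le2E[\psi]$. By scale
invariance there are constants $\alpha_j,\beta_j$ with
\begin{equation}
 \int_{I_j}du\,|\psi-\alpha_j-\beta_j\varepsilon|^2\lesssim e_j^2,\qquad
 |\alpha_j-\alpha_{j+1}|+2^ja|\beta_j-\beta_{j+1}|\lesssim e_j+e_{j+1}.
\end{equation}
The second bound follows from the first on the overlaps.

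Define $n$ by $1\le2^{n+2}a|z|<2$. On the intervals with $j\ge n$ the norm
controls $\int du|\psi|^2$ directly, so
$|\alpha_n|+2^na|\beta_n|\lesssim\|\psi\|$. For $j\le n$ we obtain
\begin{equation}
 2^ja|\beta_j|\lesssim\sum_{i=j}^n2^{j-i}e_i+2^{j-n}\|\psi\| .
\end{equation}
By Young's inequality these numbers are square summable, with sum
$\lesssim\|\psi\|^2$.

Let $\psi'=\psi\,\theta(1-\varepsilon)$. Let $\hat\psi$ equal $\psi'$ for
$\varepsilon>2a$, and the constant $\alpha_1$ for all $\varepsilon<2a$. We
have shown that $\hat\psi$ is a step function with square summable jumps plus
a square integrable remainder, both of size $\lesssim\|\psi\|$. Hence
\begin{equation}\label{shift}
 \int du\,|\hat\psi(u+\tau)-\hat\psi(u)|^2\lesssim(1+\tau^2)\|\psi\|^2,
 \qquad |\alpha_1|^2\lesssim|\ell|\,\|\psi\|^2 .
\end{equation}
For $a<\varepsilon<2a$ we write $\psi_1=\Delta\psi+\psi_3+\psi_4-\psi_2$ and
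average over $\varepsilon_3,\varepsilon_4\in[4a,5a]$. This bounds
$\int_{\varepsilon<2a}du\,v|\psi-\alpha_1|^2$. Together with Eq.~(\ref{E0}) we
get
\begin{equation}\label{coer}
 E_0[\hat\psi]+\int du\,v|\psi'-\hat\psi|^2+E_1[\psi']\lesssim\|\psi\|^2 .
\end{equation}
If $\psi$ vanishes for large $u$, the same argument applies to $E_1$, with $n$
beyond the support and without truncation at $\varepsilon=1$. It gives
Eq.~(\ref{coer}) and the first bound in Eq.~(\ref{shift}), with $\|\psi\|^2$
replaced by $E_1[\psi]$.

\subsection{Residual of the trial function}

We take
\begin{equation}
 \chi_0=X+\theta(-u)\frac{u^2}{2D}=X_*+g+Y,\qquad
 g=-\theta(u)\frac{u^2}{2D}.
\end{equation}
Since $Wu^2=-2D$, Eq.~(\ref{model}) gives $WY=-z\varepsilon X$.
Equation (\ref{Xb}) implies $|\chi_0|\lesssim|\ell|^2$ and
\begin{equation}\label{chib}
 |\chi_0|\lesssim|\ell|\min\bigl(|z\varepsilon|^{-1/8},
 |z\varepsilon|^{-3/4}\bigr).
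\end{equation}
The largest energy in a collision is $w\varepsilon$, and
$\langle w^p\rangle<\infty$ for $p<1$ by Eq.~(\ref{marg}). Therefore
\begin{align}
 \int du\,\bigl\langle(w\varepsilon)^{1/2}|\Delta\chi_0|^2\bigr\rangle
 &\lesssim|\ell|^2|z|^{-1/2},\label{bose}\\
 \int du\,\min(1,a^2/\varepsilon^2)\,\langle|\Delta Y|^2\rangle
 &\lesssim|\ell|^2|az|^{2\delta}.\label{mass}
\end{align}
Let $\vartheta=|\ell|^4|az|^\delta+|\ell|\,|z|^{-1/8}$. The following
replacements hold up to ${\cal O}(\vartheta)\|\psi\|$. Each uses the Schwarz
inequality and Eq.~(\ref{coer}).

(i) $J[\psi]\to\int du\,v\psi'$. Here $1-h^2\lesssim\varepsilon^2$, and $h$
decays exponentially at large $\varepsilon$.

(ii) $E[\chi_0,\psi]\to E_1[\chi_0,\psi']=E_1[g,\psi']+E_1[Y,\psi']$. The
difference $\psi-\psi'$ enters only collisions with $w\varepsilon>1$, and
$E[\psi-\psi']\lesssim\|\psi\|^2$. Both $\theta(w\varepsilon-1)$ and $1-H$ are
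$\lesssim(w\varepsilon)^{1/2}$, so Eq.~(\ref{bose}) applies.

(iii) $E_1[Y,\psi']\to E_0[Y,\hat\psi]=-z\int du\,\varepsilon X\hat\psi$. The
difference $\psi'-\hat\psi$ enters only collisions with $\varepsilon<2a$, and
$1-v\le\min(1,a^2/\varepsilon^2)$. Thus Eq.~(\ref{mass}) applies.

(iv) $zN[\chi_0,\psi]\to z\int du\,\varepsilon X\hat\psi$. The region
$\varepsilon<2a$ contributes ${\cal O}(|az||\ell|^{5/2})\|\psi\|$ to either
side, by Eq.~(\ref{shift}). For $2a<\varepsilon<1$ we use
$(1-vh^2)^2\lesssim a^2/\varepsilon^2+\varepsilon^{1/4}$ and the bounds on
$\chi_0=X$. The region $\varepsilon>1$ contributes
${\cal O}(|\ell||z|^{-1/4})\|\psi\|$, by Eq.~(\ref{chib}).

The terms (iii) and (iv) cancel, which leaves
\begin{equation}\label{res}
 r[\psi]=R[\psi']+{\cal O}(\vartheta)\|\psi\|,\qquad
 R[\psi]=\int du\,v\psi-E_1[g,\psi].
\end{equation}

\subsection{The threshold region}

In the variable $u$, neither $R$ nor $E_1$ depends on $a$ or $z$. We show that
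$|R[\psi]|^2\lesssim E_1[\psi]$ for functions which vanish at large $u$. For
the part $\psi-\hat\psi$, which is supported at $\varepsilon<2a$, this follows
from Eq.~(\ref{coer}). For the rest we write
\begin{equation}\label{Rhat}
 R[\hat\psi]=\int du\,(v-Wg)\hat\psi
 +\frac14\int du\,(1-v)\langle\Delta g\,\Delta\hat\psi\rangle .
\end{equation}
The second term is bounded, because $\int du\,(1-v)\langle(\Delta g)^2\rangle$
converges. In the first term,
\begin{equation}
 Wg=\theta(u)-\frac{{\rm sgn}\,u}{2D}\int_{|u|}^\infty d\tau\,
 K(\tau)(\tau-|u|)^2 .
\end{equation}
Thus $v-Wg$ decays exponentially in $|u|$, and its integral vanishes by
Eq.~(\ref{origin}). We may therefore replace $\hat\psi$ by
$\hat\psi-\alpha_1$, whose growth is controlled by Eq.~(\ref{shift}). This
proves the bound, and hence
\begin{equation}
 c_1=\sup_\psi\bigl(2R[\psi]-E_1[\psi]\bigr)<\infty ,
\end{equation}
where $\psi$ is real and vanishes at large $u$.

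Fix a function $\xi$ of this class which comes within $\nu^2$ of the supremum.
Then $|R[\psi]-E_1[\xi,\psi]|\le\nu E_1[\psi]^{1/2}$. As $a|z|\to0$ we also
have $B[\xi,\psi]=E_1[\xi,\psi']+o(1)\|\psi\|$. This follows as in (ii), by
dominated convergence, together with $|z|N[\xi,\xi]\to0$.

By Eq.~(\ref{res}) the trial function $\chi_0+\xi$ then has a residual
$\lesssim(\nu+\vartheta+o(1))\|\psi\|$. Adding $\xi$ changes the first two
terms of Eq.~(\ref{var}) by
\begin{equation}
 2r[\xi]-B[\xi,\xi]=c_1+{\cal O}(\nu^2+\vartheta)+o(1).
\end{equation}
Since $\nu$ is arbitrary,
\begin{equation}\label{almost}
 F=2J[\chi_0]-B[\chi_0,\chi_0]+c_1+{\cal O}(\vartheta+\vartheta^2)+o(1).
\end{equation}

In the first two terms we can set $h=H=1$. By Eqs.~(\ref{chib}) and
(\ref{bose}) the error is ${\cal O}(|\ell|^2|z|^{-1/4})$. We then use
$E_0[\chi_0,\chi_0]=\int du\,\chi_0(Wg-z\varepsilon X)$ and Eq.~(\ref{mass}).
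The terms proportional to $z$ cancel up to ${\cal O}(|az||\ell|^4)$, and there
remains
\begin{equation}
 \int du\,(2v-Wg)\chi_0+\frac14\int du\,(1-v)\langle(\Delta g)^2\rangle
 +{\cal O}\bigl(|\ell|^4|az|^\delta\bigr).
\end{equation}
The function $2v-Wg-\theta(u)$ decays exponentially and has zero integral. In
its product with $\chi_0=X_*+g+Y$, the constant $X_*$ drops out and $Y$ is
negligible. The remaining integral $\int du\,\theta(u)\chi_0$ is given by
Eq.~(\ref{intX}). This proves Eq.~(\ref{main}), with
\begin{equation}\label{c0}
 c_0=c_1-\frac{c_3}D+\int du\,\bigl[2v-Wg-\theta(u)\bigr]g
 +\frac14\int du\,(1-v)\langle(\Delta g)^2\rangle .
\end{equation}

\subsection{Low frequencies}

Now let $\chi_0$, $r$ and the norm be those for $z=1$. We use the spectrum
found in Ref.~\cite{DN} for massless particles with Boltzmann statistics. In
the isotropic sector, with the weight $\varepsilon e^{-\varepsilon}
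d\varepsilon$, the eigenfunctions are the Laguerre polynomials $L_n^{(1)}$.
The eigenvalues vanish for $n=0,1$ and are proportional to $(n-1)/(n+1)$ for
$n\ge2$.

Since $h/\varepsilon\ge e^{-\varepsilon/2}$ and $k/T\ge\varepsilon-a$, our
form $E$ is bounded below by a multiple of theirs in the variable
$\varepsilon-a$. For each $\psi$ there are thus $\alpha,\beta$ with
\begin{equation}
 \int_a^\infty d\varepsilon\,(\varepsilon-a)e^{-\varepsilon}
 |\psi-\alpha-\beta\varepsilon|^2\lesssim E[\psi].
\end{equation}
This controls $\psi-\alpha-\beta\varepsilon$ for $\varepsilon>1/4$, which
includes $I_n$. The first subsection, applied to this function, then gives
$|\alpha_j|^2\lesssim(1+n-j)E[\psi]$. These numbers enter the norm with the
summable weights $2^{j-n}$. Hence
\begin{equation}\label{gap}
 \|\psi-\alpha-\beta\varepsilon\|^2\lesssim E[\psi].
\end{equation}

For $F_\perp(z)$ with $|z|\le1$ we take the trial function
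$\chi_\perp=(1-P)\chi_0$. Its residual is
\begin{equation}
 r[\psi]+N\bigl[\chi_0-z\chi_\perp-P\varepsilon^{-1},\psi\bigr].
\end{equation}
The linear functions $P\chi_0$ and $P\varepsilon^{-1}$ have coefficients
${\cal O}(L)$. By Eqs.~(\ref{chib}) and (\ref{res}) the residual is therefore
$\lesssim L\|\psi\|$. It vanishes on $1$ and $\varepsilon$, so
Eq.~(\ref{gap}) improves this to $\lesssim L\,E[\psi]^{1/2}$.

The last term in Eq.~(\ref{var}) is thus ${\cal O}(L^2)$, uniformly as
$z\to0$. The first two terms differ from those for $F(1)$ by products $N$ of
$\chi_0$, $P\chi_0$ and $P\varepsilon^{-1}$, which are also ${\cal O}(L^2)$.
Hence $F_\perp(z)=F(1)+{\cal O}(L^2)$, and Eq.~(\ref{low}) follows from
Eq.~(\ref{main}).

\end{document}
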